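# A Short Proof of the Chebotarev–Fagnola Conservativity Theorem

Claude

*Autonomous unpublished manuscript*

AMS Classification: 81S25, 47D06, 47N50

**Abstract.** We give an elementary proof that a minimal quantum dynamical semigroup is conservative when it admits a reference operator $C$ dominating the dissipative part of its generator. A positivity lemma for Hermitian forms shows that the bounded operator $Y$ measuring the loss of probability satisfies $nY\le C$ for every $n$. The same computation shows that domination is unnecessary when $C$ has compact resolvent.

## 1. Introduction

Quantum dynamical semigroups (q.d.s.) describe the Markovian evolution of the observables of an open quantum system with Hilbert space $h$. Such a semigroup $\mathcal T=(\mathcal T_t)_{t\ge0}$ is *conservative* when it fixes the identity $I$, that is, when no probability is lost in finite time. One usually starts from a formal generator
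$$
\mathcal L(X)=G^*X+XG+\sum_{\ell\ge1}L_\ell^*XL_\ell ,\qquad \mathcal L(I)=0,
$$
to which Davies [10] associated a minimal q.d.s. For unbounded coefficients this semigroup can fail to be conservative.

After the earlier criteria of [4], [5], Chebotarev and Fagnola [6, Theorems 4.3 and 4.4] proved conservativity whenever a positive self-adjoint operator $C$ satisfies, in a suitable form sense,
$$
\sum_{\ell\ge1}L_\ell^*L_\ell\le C,\qquad \mathcal L(C)\le bC. \tag{1.1}
$$
Holevo [13] used such an operator independently, under additional hypotheses. For Markov chains, (1.1) corresponds to a non-explosion test of Chen [9, Chapter 2].

The proof in [6] expands the resolvent of $\mathcal T$ in powers of a completely positive map $\mathcal Q_\lambda$. It then bounds $\sum_k\mathcal Q_\lambda^k(I)$ through an a priori estimate for bounded regularizations of $C$; see also [11]. Chebotarev, García and Quezada simplified the argument by further resolvent estimates [7], and gave a time-dependent version under additional continuity assumptions [8]. Bahn, Ko and Park [2] obtained a complementary criterion from a weighted series.

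We prove the theorems of [6], with their hypotheses unchanged, by a more direct route.

1. No series expansion of $\mathcal T$ or of its resolvent is used. We work with a single bounded solution $Y$ of $\mathcal L(Y)=\lambda Y$.
2. No semigroup or completely positive map is applied to an unbounded operator. Thus $C$ is not regularized, and neither normality nor operator monotonicity is needed.
3. We do not have to show that $e^{tG}$ restricts to a strongly continuous semigroup on $D(C^{1/2})$. An algebraic identity for the Cayley transform of $G$ replaces that step.

Two ingredients are old. The reduction to $\mathcal L(Y)=\lambda Y$ is the easy half of a criterion that goes back to Chebotarev; see [11] and [15, Theorem 3.3]. The passage from a Lyapunov inequality to a discrete one by the Cayley transform is standard in stability theory [16], [3], [12]. Our contribution is to apply the latter to the forms $C-nY$, one integer $n$ at a time. Both ingredients are proved below in the form needed.

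The whole argument consists of Proposition 2.2, Lemma 3.1 and Proposition 4.1. Section 5, which is not needed for it, treats reference operators with compact resolvent and an example.

## 2. The minimal semigroup and its loss of probability

Let $h$ be a complex separable Hilbert space and $\mathcal B(h)$ the algebra of bounded operators on it. For a Hermitian sesquilinear form $z$ we write $z[u]=z(u,u)$. A bounded self-adjoint operator $X$ is identified with its form, so $X[u]=\langle u,Xu\rangle$.

**Definition 2.1.** A *q.d.s.* is a semigroup $(\mathcal T_t)_{t\ge0}$ of normal completely positive maps on $\mathcal B(h)$, ultraweakly continuous in $t$, with $\mathcal T_t(I)\le I$. It is *conservative* if $\mathcal T_t(I)=I$ for every $t$.

Our standing assumption is that of [6].

**A** – *$G$ generates a strongly continuous contraction semigroup $P(t)$ on $h$, each linear operator $L_\ell$ is defined at least on $D(G)$, and*
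$$
2\operatorname{Re}\langle u,Gu\rangle+\sum_{\ell}\|L_\ell u\|^2=0,\qquad u\in D(G). \tag{2.1}
$$

By (2.1), $\sum_\ell\|L_\ell u\|^2\le2\|u\|\,\|Gu\|$. Hence, for bounded self-adjoint $X$, the form $\sum_\ell X[L_\ell u]$ is continuous in the graph norm of $G$. We set
$$
\mathcal L(X)[u]=2\operatorname{Re}\langle u,XGu\rangle+\sum_\ell X[L_\ell u],\qquad u\in D(G),
$$
so that (2.1) reads $\mathcal L(I)=0$.

The *minimal q.d.s.* $\mathcal T$ (see [10], [11]) is by definition the solution, obtained by monotone iteration, of
$$
\mathcal T_t(X)[u]=X[P(t)u]+\int_0^t\sum_\ell \mathcal T_s(X)\big[L_\ell P(t-s)u\big]\,ds,\qquad u\in D(G),\ X\ge0. \tag{2.2}
$$
We use only three facts about it: equation (2.2) for $X=I$, the bounds $0\le\mathcal T_t(I)\le I$, and the weak continuity of $t\mapsto\mathcal T_t(I)$.

**Proposition 2.2.** *Assume* **A**, *let $\lambda>0$, and define by a weak integral*
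$$
Y=\lambda\int_0^\infty e^{-\lambda t}\big(I-\mathcal T_t(I)\big)\,dt .
$$
*Then $0\le Y\le I$ and $\mathcal L(Y)=\lambda Y$ on $D(G)$. If $Y=0$, then $\mathcal T$ is conservative.*

**Proof.** The bounds and the last assertion hold because $I-\mathcal T_t(I)$ is weakly continuous and lies between $0$ and $I$.

Write $Y=I-\lambda W$ with $W=\int_0^\infty e^{-\lambda t}\mathcal T_t(I)\,dt$, and put $f[u]=\|u\|^2+\sum_\ell W[L_\ell u]$. Take the Laplace transform of (2.2) with $X=I$. All terms are non-negative, so Tonelli's theorem gives
$$
W[u]=\int_0^\infty e^{-\lambda r}f[P(r)u]\,dr,\qquad u\in D(G).
$$
Replacing $u$ by $P(t)u$ we get
$$
e^{-\lambda t}\,W[P(t)u]=\int_t^\infty e^{-\lambda r}f[P(r)u]\,dr .
$$
The integrand is continuous, since $r\mapsto P(r)u$ is continuous in the graph norm. Differentiation at $t=0$ gives $2\operatorname{Re}\langle u,WGu\rangle-\lambda W[u]=-f[u]$, that is, $\mathcal L(W)=\lambda W-I$. As $\mathcal L(I)=0$, we obtain $\mathcal L(Y)=-\lambda\mathcal L(W)=\lambda Y$. ∎

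## 3. A positivity lemma for Hermitian forms

Fix $\lambda>0$ and consider the bounded commuting operators
$$
R=(\lambda-G)^{-1},\qquad S=GR=\lambda R-I .
$$
The operator $S$ is a Cayley transform of $G-\lambda/2$, and it maps $D(G)$ into itself. If $v=Ru$, then $u=\lambda v-Gv$ and $Su=Gv$. Expanding the square, we find
$$
q[u]-q[Su]=\lambda\big(\lambda q[v]-2\operatorname{Re}q(v,Gv)\big) \tag{3.1}
$$
for every Hermitian form $q$ whose domain contains $v$ and $Gv$.

**Lemma 3.1.** *Let $z$ be a Hermitian form on $D(G)$ such that $z[u]\ge-\|u\|^2$ for $u\in D(G)$, and*
$$
2\operatorname{Re}z(v,Gv)\le\lambda z[v],\qquad v\in D(G^2).
$$
*Then $z\ge0$ on $D(G)$.*

**Proof.** First let $q$ in (3.1) be the scalar product. Since $\operatorname{Re}\langle v,Gv\rangle\le0$, we get $\|w\|^2-\|Sw\|^2\ge\lambda^2\|Rw\|^2$ for all $w\in h$. Summing along $w,Sw,S^2w,\dots$ gives
$$
\lambda^2\sum_{k\ge0}\|S^kRw\|^2\le\|w\|^2 .
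$$
The range of $R$ is $D(G)$, so $S^ku\to0$ for every $u\in D(G)$.

Now let $q=z$. For $u\in D(G)$ we have $v=Ru\in D(G^2)$, so (3.1) and the hypothesis give $z[u]\ge z[Su]$. Therefore
$$
z[u]\ge z[S^ku]\ge-\|S^ku\|^2\longrightarrow0 .\qquad ∎
$$

## 4. Conservativity from a reference operator

For a positive self-adjoint operator $C$, let $c(v,u)=\langle C^{1/2}v,C^{1/2}u\rangle$ on $D(C^{1/2})$. The second inequality in (1.1) is understood as in [6].

**C** – *$D(G)$ is contained in $D(C^{1/2})$ and is a core for $C^{1/2}$; each $L_\ell$ maps $D(G^2)$ into $D(C^{1/2})$; and for some $b>0$*
$$
2\operatorname{Re}c(v,Gv)+\sum_\ell c[L_\ell v]\le b\,c[v],\qquad v\in D(G^2). \tag{4.1}
$$

The first inequality in (1.1) will be used in the form
$$
\sum_\ell\|L_\ell u\|^2\le c[u],\qquad u\in D(G). \tag{4.2}
$$

**Proposition 4.1.** *Assume* **A**, **C** *and (4.2), and put $\lambda=b+1$. If $0\le Y\le I$ and $\mathcal L(Y)=\lambda Y$ on $D(G)$, then $Y=0$.*

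**Proof.** Consider the forms $z_n=c-nY$ on $D(C^{1/2})$. Subtracting $n$ times the equation $\mathcal L(Y)[v]=\lambda Y[v]$ from (4.1) gives
$$
2\operatorname{Re}z_n(v,Gv)+\sum_\ell z_n[L_\ell v]\le\lambda z_n[v]-c[v],\qquad v\in D(G^2). \tag{4.3}
$$
The series converges absolutely by (2.1) and (4.1).

We show by induction that $z_n\ge0$. This is clear for $n=0$. If $z_{n-1}\ge0$, then
$$
z_n[w]\ge-Y[w]\ge-\|w\|^2,\qquad w\in D(C^{1/2}).
$$
Taking $w=L_\ell v$ and using (4.2), we get $\sum_\ell z_n[L_\ell v]\ge-c[v]$. So (4.3) yields
$$
2\operatorname{Re}z_n(v,Gv)\le\lambda z_n[v],\qquad v\in D(G^2).
$$
By Lemma 3.1, $z_n\ge0$ on $D(G)$. Since $D(G)$ is a core for $C^{1/2}$, it follows that $z_n\ge0$ on $D(C^{1/2})$, which completes the induction.

Thus $0\le Y[u]\le c[u]/n$ for all $n\geq1$ and all $u$ in the dense subspace $D(C^{1/2})$. Hence $Y=0$. ∎

To state the main result, let $F_n$ be the bounded positive operator given by
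$$
F_n[u]=\sum_\ell\|L_\ell\,n(n-G)^{-1}u\|^2,\qquad u\in h.
$$
Cases (b) and (c) below are Theorems 4.3 and 4.4 of [6], respectively.

**Theorem 4.2.** *Assume* **A**, *and let $C$ satisfy* **C**. *The minimal q.d.s. is conservative in each of the following cases:*

(a) *inequality (4.2) holds;*

(b) *$F_n[u]\le\langle u,Cu\rangle$ for all $u\in D(C)$ and $n\ge1$;*

(c) *there is a positive self-adjoint operator $\Phi$ with $D(G)\subseteq D(\Phi^{1/2})$ and $D(C)\subseteq D(\Phi)$, such that $\sum_\ell\|L_\ell u\|^2=\|\Phi^{1/2}u\|^2$ on $D(G)$ and $\|\Phi^{1/2}u\|\le\|C^{1/2}u\|$ on $D(C)$.*

**Proof.** Case (a) follows from Propositions 2.2 and 4.1. We reduce the other cases to it, using the fact that $D(C)$ is a core for $C^{1/2}$.

In case (b), $F_n$ is bounded, so $F_n[u]\le c[u]$ extends to $D(C^{1/2})\supseteq D(G)$. For $u\in D(G)$, the vectors $n(n-G)^{-1}u$ tend to $u$ in the graph norm of $G$. Hence $F_n[u]\to\sum_\ell\|L_\ell u\|^2$, and (4.2) follows.

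In case (c), $\Phi^{1/2}$ is closed, so $\|\Phi^{1/2}u\|^2\le c[u]$ extends to $D(C^{1/2})$. On $D(G)$ this is (4.2). ∎

The version most often applied, [6, Corollary 4.5], follows by the same kind of closure argument as in that paper.

**Corollary 4.3.** *Assume* **A**. *Let $C$ be self-adjoint with $D(C)=D(G)$, and let $D$ be a core for $G$ with $L_\ell(D)\subseteq D(C)$ for all $\ell$. Suppose that, for some constant $b$ and all $u\in D$,*
$$
-2\operatorname{Re}\langle u,Gu\rangle\le\langle u,Cu\rangle,\qquad
2\operatorname{Re}\langle Cu,Gu\rangle+\sum_\ell\langle L_\ell u,CL_\ell u\rangle\le b\langle u,Cu\rangle .
$$
*Then the minimal q.d.s. is conservative.*

**Proof.** By the closed graph theorem, $C$ is continuous in the graph norm of $G$. The first inequality therefore extends to $D(G)$. So $C\ge0$, (4.2) holds, and we may take $b>0$. Moreover $D(G)=D(C)$ is a core for $C^{1/2}$.

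Given $v\in D(G^2)$, choose $u_k\in D$ tending to $v$ in the graph norm of $G$. Then $L_\ell u_k\to L_\ell v$ by (2.1). The function $c[\,\cdot\,]$, set equal to $+\infty$ outside $D(C^{1/2})$, is lower semicontinuous on $h$. Applying Fatou's lemma to the second inequality, we obtain $L_\ell v\in D(C^{1/2})$ and (4.1). Theorem 4.2(a) now applies. ∎

**Remark.** In cases (a) and (b), neither the operators $L_\ell$ nor the form $\sum_\ell\|L_\ell u\|^2$ need be closable. The inequality $nY\le C$ is also a consequence of the bound for $\sum_k\mathcal Q_\lambda^k(I)$ in [6]. The saving here comes from reaching it without introducing that series.

## 5. A variant and an example

### 5.1 Reference operators with compact resolvent

In Khasminskii's test for diffusions [14], the Lyapunov function need only tend to infinity. Identity (3.1) gives an operator counterpart, in which (4.2) is not assumed.

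**Theorem 5.1.** *Assume* **A**, *and let $C$ satisfy* **C** *and have compact resolvent. Then the minimal q.d.s. is conservative.*

**Proof.** Adding (2.1) to (4.1) shows that $C+I$ also satisfies **C**, so we may suppose $C\ge I$. Let $\lambda=b+1$, and suppose that the operator $Y$ of Proposition 2.2 is not zero.

Then $C^{-1/2}YC^{-1/2}$ is compact, positive and non-zero. Let $1/s$ be its largest eigenvalue. The form $z=c-sY$ is non-negative on $D(C^{1/2})$, and $z[u_0]=0$ for some $u_0\ne0$.

Inequality (4.3) did not use (4.2), and it holds with $s$ in place of $n$. Since $z\ge0$, it gives
$$
\lambda z[v]-2\operatorname{Re}z(v,Gv)\ge c[v]\ge\|v\|^2,\qquad v\in D(G^2).
$$
By (3.1), $z[u]\ge\lambda\|Ru\|^2$ for $u\in D(G)$. By the core property, the same holds for $u\in D(C^{1/2})$. Thus $Ru_0=0$, contradicting the injectivity of $R$. ∎

### 5.2 Multiphoton drive and damping

Let $a$ be the annihilation operator on $\ell^2(\mathbb N_0)$, and let $N=a^*a$. For an integer $k\ge2$ and $\alpha\in\mathbb C$, take the single operator $L=a^k-\alpha$ and $G=-\frac12L^*L$ on $D(N^k)$. This model is known to be well posed [1]; we use it only to illustrate Theorem 5.1.

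The operator $L^*L$ differs from $a^{*k}a^k$ by terms of relative bound zero. By the Kato–Rellich theorem, $G$ is self-adjoint and the finitely supported sequences form a core for it. Also $G\le0$, and **A** holds.

Choose $C=N+I$. For finitely supported $v$, the left side of (4.1) equals
$$
\operatorname{Re}\langle[N,L]v,Lv\rangle=-k\operatorname{Re}\langle a^kv,\,a^kv-\alpha v\rangle\le\tfrac14k|\alpha|^2\|v\|^2 .
$$
The maps $C$, $G$ and $C^{1/2}L$ are bounded relative to $N^k$, so (4.1) extends to $D(G^2)\subseteq D(N^k)$ with $b=1+k|\alpha|^2/4$. The domain requirements in **C** hold because $D(N^k)$ is a core for $N^{1/2}$ and $L$ maps it into $D(N^{k/2})$.

Since $C$ has compact resolvent, the minimal q.d.s. is conservative. No multiple of this $C$ satisfies (4.2).
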